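# A short proof of the Jagannath–Sen inequality for unbalanced cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jagannath and Sen proved that, for large $d$, the maximum unbalanced cut of the Erdős–Rényi graph $G(N,d/N)$ exceeds that of the random $d$-regular graph by at least a constant times $\sqrt d\,N$. We give an elementary proof with an explicit constant. We compare the two graphs directly, one edge at a time, using neither Gaussian approximation nor spin glass theory.

## 1. Introduction

Fix $0<\alpha\le 1/2$. A set $S$ of vertices *cuts* an edge if it contains exactly one of its endpoints; loops are never cut. For a multigraph $\Gamma$ on $[N]=\{1,\dots,N\}$, let $M(\Gamma)$ be the largest number of edges cut by a set of size $\lfloor\alpha N\rfloor$. Let $G^{\rm reg}(N,d)$ be a uniformly random simple $d$-regular graph on $[N]$. Limits in $N$ are taken with $dN$ even.

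**Theorem.** *Let $0<\alpha<1/2$ and*
$$
C(\alpha)=\frac{\alpha(1-\alpha)\bigl(1-2\sqrt{\alpha(1-\alpha)}\bigr)}{\sqrt6}>0 .
$$
*There is an absolute constant $K$ such that, under any coupling of the graphs, almost surely for every integer $d\ge1$,*
$$
\liminf_{N\to\infty}\frac{M(G(N,d/N))-M(G^{\rm reg}(N,d))}{N}\ \ge\ C(\alpha)\sqrt d-Kd^{1/3}.
$$
*In particular, almost surely,*
$$
\liminf_{d\to\infty}\liminf_{N\to\infty}\frac{M(G(N,d/N))-M(G^{\rm reg}(N,d))}{\sqrt d\,N}\ \ge\ C(\alpha). \tag{1}
$$

### Previous results

Dembo, Montanari and Sen [7] showed that the left side of (1) is zero for $\alpha=1/2$. For $\alpha<1/2$, inequality (1) with some positive constant is the main theorem of Jagannath and Sen [8, Theorem 1.1].

Their proof first replaces both graphs by Gaussian spin glasses, using approximation theorems of Sen [10], and then interpolates between the two spin glasses. To make the resulting inequality strict, it uses Panchenko's Parisi formula for general alphabets [9], the differentiability of that formula in the temperature, a zero-temperature $\Gamma$-limit, and an analysis of the limiting minimizers. The constant is expressed through these minimizers. The results of [8] have since been applied, for example in [5], but I know of no other proof of (1).

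### What is new

Call the excess of the expected maximum cut over $\alpha(1-\alpha)dN$ the *surplus*. The new idea is to compare surpluses multiplicatively:
$$
\text{regular surplus}\ \le\ 2\sqrt{\alpha(1-\alpha)}\times\text{Erdős–Rényi surplus}+O(d^{1/3}N).
$$
The factor comes from a second-moment calculation for a single edge (Lemma 1), and one replacement argument carries it to the graphs (Proposition 2). The factor is less than $1$. It therefore remains only to show that the Erdős–Rényi surplus is at least of order $\sqrt d\,N$, which a greedy algorithm does (Proposition 3).

This removes both the Gaussian approximation theorems and the Parisi theory from the proof. It also gives a closed-form constant and an error bound for finite $d$. The variational formulas for ground state energies in [8] are separate results, which we neither use nor reprove.

The only outside results we need are the Azuma–Hoeffding and Chernoff inequalities and the classical probability that the configuration model is simple. They enter only in the routine passage to an almost sure statement in Section 5.

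### Credit for the methods

Comparing expected maxima through second moments of increments is the idea of the Sudakov–Fernique inequality. Our smoothing of the maximum follows Chatterjee's proof of that inequality [3]; the same smoothing is used in [7]. The replacement method is Lindeberg's, extended to exchangeable variables in [4]. Edge-by-edge interpolation in the configuration model appears in [1]. The greedy algorithm is a variant, with prescribed part sizes, of the one in [6].

## 2. A single edge

Until Section 5, assume that $0<\alpha\le1/2$ and that $\alpha N$ is an integer. All constants in $O(\cdot)$ are absolute. Put
$$
a=\alpha(1-\alpha),\qquad \rho=2\sqrt a\le1,\qquad m=dN/2,\qquad \mathcal S=\{S\subset[N]:|S|=\alpha N\}.
$$
We work with two independent random multigraphs on $[N]$, each with $m$ edges.

* The configuration model $R$. Take a uniformly random word $w_1\dots w_{2m}$ in which each vertex appears exactly $d$ times. The edges are $e_k=(w_{2k-1},w_{2k})$ for $1\le k\le m$.
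* The multigraph $G$, whose edges $f_1,\dots,f_m$ are independent and uniform on $[N]^2$.

Their surpluses are
$$
r=\mathbb E M(R)-adN,\qquad g=\mathbb E M(G)-adN .
$$

For $S\in\mathcal S$, let $x_S(u)=\mathbf 1\{u\in S\}-\alpha$, so that $\sum_u x_S(u)=0$. For an edge $e=(u,v)$, define
$$
X_e(S)=-2x_S(u)x_S(v),\qquad Y_e(S)=\mathbf 1\{S\text{ cuts }e\}-2a .
$$
Both are at most $2$ in absolute value. Expanding $\mathbf 1\{S\text{ cuts }e\}=\mathbf 1_S(u)+\mathbf 1_S(v)-2\,\mathbf 1_S(u)\mathbf 1_S(v)$ gives
$$
Y_e(S)=X_e(S)+(1-2\alpha)\bigl(x_S(u)+x_S(v)\bigr).
$$
The last term sums to zero over the edges of a regular multigraph. Since $2am=adN$, it follows that
$$
r=\mathbb E\max_{S\in\mathcal S}\sum_{k=1}^m X_{e_k}(S),\qquad
g=\mathbb E\max_{S\in\mathcal S}\sum_{k=1}^m Y_{f_k}(S). \tag{2}
$$

Let $f$ be uniform on $[N]^2$. Then $\mathbb EX_f(S)=\mathbb EY_f(S)=0$. For $S,T\in\mathcal S$, set
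$$
D_X(S,T)=\mathbb E\bigl(X_f(S)-X_f(T)\bigr)^2,\qquad
D_Y(S,T)=\mathbb E\bigl(Y_f(S)-Y_f(T)\bigr)^2 .
$$

**Lemma 1.** *With $\delta=|S\triangle T|/N$,*
$$
D_X(S,T)=2\delta(\rho^2-\delta),\qquad D_Y(S,T)=2\delta(1-\delta).
$$
*In particular, $D_X\le\rho^2D_Y$.*

*Proof.* For a uniform vertex $u$, we have $\mathbb Ex_S(u)^2=\mathbb Ex_T(u)^2=a$ and $\mathbb E(x_S(u)-x_T(u))^2=\delta$. Hence $\mathbb Ex_S(u)x_T(u)=a-\delta/2$. The endpoints of $f$ are independent, so
$$
D_X(S,T)=8\bigl(a^2-(a-\delta/2)^2\bigr)=2\delta(4a-\delta).
$$
An edge is cut by exactly one of $S$ and $T$ if and only if it is cut by $S\triangle T$. This gives the formula for $D_Y$. Finally, $\rho^2D_Y-D_X=2\delta^2(1-\rho^2)\ge0$. ∎

## 3. Replacing the edges one at a time

**Proposition 2.** $\quad r\le\rho\, g+O(d^{1/3}N)$.

*Proof.* **Smoothing.** Let $\beta=d^{-1/3}\le1$. For $h:\mathcal S\to\mathbb R$, put
$$
F(h)=\frac1\beta\log\sum_{S\in\mathcal S}e^{\beta h(S)} .
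$$
Since $|\mathcal S|\le2^N$,
$$
\max h\le F(h)\le\max h+N/\beta. \tag{3}
$$
Let $\langle\cdot\rangle_h$ denote the average over independent $S,T\in\mathcal S$, each drawn with probability proportional to $e^{\beta h}$.

Take $z:\mathcal S\to[-2,2]$. The first three derivatives of $t\mapsto F(h+tz)$ are the mean, $\beta$ times the variance, and $\beta^2$ times the third central moment of $z(S)$ under $\langle\cdot\rangle_{h+tz}$. Taylor's formula therefore gives, uniformly in $h$,
$$
F(h+z)=F(h)+\langle z(S)\rangle_h+\frac\beta4\bigl\langle(z(S)-z(T))^2\bigr\rangle_h+O(\beta^2). \tag{4}
$$

**One replacement.** For $0\le k\le m$, let
$$
H_k=\sum_{j\le k}\rho Y_{f_j}+\sum_{j>k}X_{e_j}.
$$
By (2), $\mathbb E\max H_0=r$ and $\mathbb E\max H_m=\rho g$. For $k\ge1$ we have
$$
H_{k-1}=h_k+X_{e_k},\qquad H_k=h_k+\rho Y_{f_k},\qquad\text{where }\ h_k=\sum_{j<k}\rho Y_{f_j}+\sum_{j>k}X_{e_j}.
$$

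Let $\mathbb E_k$ be the conditional expectation given $(f_j)_{j<k}$ and $(e_j)_{j>k}$. These edges determine $h_k$. They also determine the multiset of remaining letters $\{w_1,\dots,w_{2k}\}$. Let $p_k(u)$ be the fraction of these letters equal to $u$, and put
$$
\eta_k=\sum_u|p_k(u)-1/N|\le2 .
$$

Conditionally, $f_k$ is uniform on $[N]^2$, while $e_k$ consists of two draws without replacement from the $2k$ remaining letters. So the conditional law of $e_k$ is within $1/(2k)$ of $p_k\otimes p_k$ in total variation. In turn, $p_k\otimes p_k$ is within $\eta_k$ of the uniform law. Moreover $|\sum_up_k(u)x_S(u)|\le\eta_k$, because $x_S$ sums to zero and $|x_S|\le1$. Thus, for all $S,T\in\mathcal S$,
$$
\mathbb E_kX_{e_k}(S)=-2\Bigl(\sum_up_k(u)x_S(u)\Bigr)^2+O(1/k)=O(\eta_k^2+1/k),
$$
$$
\mathbb E_k\bigl(X_{e_k}(S)-X_{e_k}(T)\bigr)^2=D_X(S,T)+O(\eta_k+1/k).
$$

Apply (4) at $h=h_k$, once with $z=X_{e_k}$ and once with $z=\rho Y_{f_k}$, and subtract. Since the conditioning fixes $h_k$, we may take $\mathbb E_k$ inside $\langle\cdot\rangle_{h_k}$. Using $\beta\eta_k\le\beta^2+\eta_k^2$, we obtain
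$$
\mathbb E_k\bigl[F(H_{k-1})-F(H_k)\bigr]
=\frac\beta4\bigl\langle D_X-\rho^2D_Y\bigr\rangle_{h_k}+O\bigl(\eta_k^2+1/k+\beta^2\bigr). \tag{5}
$$
By Lemma 1, the first term on the right is at most zero.

**Summing the errors.** The count $2kp_k(u)$ is hypergeometric, with mean $2k/N$ and variance at most $2k/N$. By Cauchy–Schwarz,
$$
\mathbb E\eta_k^2\le N\sum_u\operatorname{Var}p_k(u)\le\frac N{2k}.
$$
Together with $\eta_k\le2$, this gives $\mathbb E\eta_k^2+1/k=O(\min\{1,N/k\})$. Also $\sum_{k\le m}\min\{1,N/k\}\le N(1+\log d)$. Take expectations in (5), sum over $k$, and use (3):
$$
r-\rho g\le O\bigl(N(1+\log d)+\beta^2dN+N/\beta\bigr)=O(d^{1/3}N).\qquad∎
$$

## 4. A greedy lower bound

**Proposition 3.** $\quad g\ge\dfrac{adN-\alpha d}{\sqrt{6d+1}}$.

*Proof.* For $1\le i\le\alpha N$, let $P_i=\{2i-1,2i\}$ and $W_i=\{2i+1,\dots,N\}$. We build $S\in\mathcal S$ by choosing one vertex from each pair $P_i$, in the order $i=\alpha N,\dots,1$. When we reach $P_i$, the set $S\cap W_i$ is already decided. We make the choice that cuts more edges of $G$ between $P_i$ and $W_i$, taking $2i$ in case of a tie.

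The number $L_i$ of edges between $P_i$ and $W_i$ is binomial with mean
$$
\lambda_i=m\cdot\frac{4(N-2i)}{N^2}=2d\Bigl(1-\frac{2i}N\Bigr)\le2d,
\qquad\text{and}\qquad
\frac12\sum_i\lambda_i=adN-\alpha d .
$$
Each of these edges is cut under exactly one of the two choices. Give it the sign $+1$ if choosing $2i$ cuts it, and $-1$ otherwise. Let $Z_i$ be the sum of these signs. The greedy choice cuts $(L_i+|Z_i|)/2$ of the $L_i$ edges.

The only other cut edges are those joining the two vertices of a pair, and their expected number is $m\cdot2\alpha N/N^2=\alpha d$. So the expected size of the greedy cut is
$$
adN+\frac12\sum_i\mathbb E|Z_i|. \tag{6}
$$

Condition on the edge list of $G$ with the two vertices of $P_i$ identified. This determines $L_i$. It also determines $S\cap W_i$, which depends only on the edges inside $W_i$. The $L_i$ signs are then independent and uniform. Hence
$$
\mathbb EZ_i^2=\lambda_i,\qquad \mathbb EZ_i^4=\mathbb E\bigl[3L_i(L_i-1)+L_i\bigr]\le3\lambda_i^2+\lambda_i\le(6d+1)\lambda_i .
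$$
Hölder's inequality $(\mathbb EZ_i^2)^3\le(\mathbb E|Z_i|)^2\,\mathbb EZ_i^4$ now gives $\mathbb E|Z_i|\ge\lambda_i/\sqrt{6d+1}$. Substituting this in (6) proves the proposition. ∎

## 5. Proof of the theorem

Propositions 2 and 3 give
$$
\mathbb EM(G)-\mathbb EM(R)=g-r\ \ge\ (1-\rho)\,\frac{adN-\alpha d}{\sqrt{6d+1}}-O(d^{1/3}N).
$$
The implied constant is absolute. So if $\alpha N$ is not an integer, we may apply this bound with $\lfloor\alpha N\rfloor/N$, which tends to $\alpha$. Since $d/\sqrt{6d+1}=\sqrt{d/6}+O(1)$, there is an absolute $K$ with
$$
\liminf_{N\to\infty}\frac{\mathbb EM(G)-\mathbb EM(R)}N\ge C(\alpha)\sqrt d-Kd^{1/3}. \tag{7}
$$
The rest is standard (compare [11, Section 2]). Fix $d$.

**Concentration.** Adding, deleting or moving one edge changes $M$ by at most $1$. Expose the $dN$ endpoints of $R$ or of $G$ one at a time. The conditional laws given two different values of the next endpoint can be coupled so that at most two edges differ. In $G$, just change that endpoint. In $R$, swap it with a uniformly chosen later occurrence of the other value. By the Azuma–Hoeffding inequality, for $\Gamma\in\{R,G\}$,
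$$
\mathbb P\bigl(|M(\Gamma)-\mathbb EM(\Gamma)|>N^{2/3}\bigr)\le2\exp\bigl(-N^{1/3}/(8d)\bigr). \tag{8}
$$

**Simple graphs.** Conditioned on being simple, $R$ has the law of $G^{\rm reg}(N,d)$, and the probability that $R$ is simple tends to $e^{-(d^2-1)/4}>0$ [2, 11]. Conditioned on being simple, $G$ is the uniform graph $G_{N,m}$ with $m$ edges. For large $N$, the probability that $G$ is simple is
$$
\prod_{j=0}^{m-1}\Bigl(1-\frac{N+2j}{N^2}\Bigr)\ge\Bigl(1-\frac{d+1}N\Bigr)^{dN/2},
$$
which is also bounded away from zero. So the probabilities in (8) remain summable in $N$ after conditioning on simplicity.

**Independent edges.** Order the pairs of vertices uniformly at random. The first $m$ pairs form $G_{N,m}$. The first $B$ pairs form $G(N,d/N)$, where $B$ is an independent $\operatorname{Bin}(\binom N2,d/N)$ variable. The two values of $M$ differ by at most $|B-m|$. Since $\mathbb EB=m-d/2$, Chernoff's inequality shows that $\mathbb P(|B-m|>N^{2/3})$ is summable in $N$.

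The Borel–Cantelli lemma now shows that, under any coupling, almost surely
$$
M(G^{\rm reg}(N,d))=\mathbb EM(R)+o(N),\qquad M(G(N,d/N))=\mathbb EM(G)+o(N).
$$
Combining this with (7), and intersecting over the countably many $d$, proves the theorem. ∎

## 6. Two consequences of the same proof

**Minimum cuts.** Jagannath and Sen remark that their inequality reverses for minimum cuts. The proof above gives this with the same constant. Define each surplus as $adN$ minus the expected minimum cut, and replace $X,Y$ by $-X,-Y$. Lemma 1 and the proof of Proposition 2 are unaffected. In Proposition 3, make the choice that cuts fewer edges, which changes the sign of the sum in (6). Section 5 applies as before. Thus the theorem also holds when the numerator is the minimum cut of $G^{\rm reg}(N,d)$ minus that of $G(N,d/N)$, both taken over sets of size $\lfloor\alpha N\rfloor$.

**A bound in the other direction.** For $S,T\in\mathcal S$ we have $\delta\le2\alpha$, so Lemma 1 gives
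$$
D_X-2\alpha D_Y=2\delta(1-2\alpha)(2\alpha-\delta)\ge0 .
$$
The derivation of (5) works with any number in $[0,1]$ in place of $\rho$. With $\sqrt{2\alpha}$, its main term is nonnegative. Summing as before gives
$$
\sqrt{2\alpha}\;g-O(d^{1/3}N)\ \le\ r\ \le\ 2\sqrt{\alpha(1-\alpha)}\;g+O(d^{1/3}N).
$$
At $\alpha=1/2$ both factors equal $1$. This recovers the result of [7] that the maximum bisections of the two ensembles agree to order $\sqrt d\,N$.
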